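\documentclass[10pt]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Lap}{\Delta_{\bar{\partial}}}
\newcommand{\Harm}{\mathcal{H}_{(2)}^{0,1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[Bounded weights and Einstein deformations]{Bounded plurisubharmonic weights and Einstein deformations of the Cheng--Yau metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 32L20, 32Q20, 32T15, 32V05.}
\keywords{Cheng--Yau metric; Einstein deformations; $L^2$ harmonic forms; Nakano's formula}

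\begin{document}

\begin{abstract}
We give a short proof of Matsumoto's theorem that small deformations of the CR structure on the boundary of a strictly pseudoconvex domain in a Stein manifold are filled by complete Einstein metrics. Multiplying the fiber metric of the holomorphic tangent bundle by a bounded weight, we obtain the required vanishing of $L^2$ harmonic forms from one Bochner argument on the whole domain. The proof also covers complex dimension two, which the original theorem left open.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y$ be a Stein manifold of dimension $n\ge 2$, and $\Omega\Subset Y$ a strictly pseudoconvex domain with smooth boundary. The complete K\"ahler-Einstein metric that Cheng and Yau \cite{CY} constructed on $\Omega$ is asymptotically complex hyperbolic (ACH), and its conformal infinity is the CR structure $J_0$ that $\partial\Omega$ inherits from $Y$. One may ask whether the partially integrable CR structures near $J_0$ are conformal infinities of Einstein metrics too.

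Roth \cite{Roth} and Biquard \cite{Biquard} showed that the answer is yes provided the Cheng--Yau metric is \emph{nondegenerate}, that is, provided the operator
\begin{equation*}
	P=\nabla^*\nabla-2\mathring{R}
\end{equation*}
on symmetric 2-tensors has no $L^2$ kernel. Negative sectional curvature guarantees this, which settles the case of the ball. On a general domain the curvature is understood only near the boundary, and the difficulty is to prove nondegeneracy from that information. Matsumoto \cite{Matsumoto} did so for $n\ge 3$. The case $n=2$ was left open there and was raised again in \cite[Section 4]{Survey}.

The purpose of this paper is to give a simpler proof of Matsumoto's theorem, which works for every $n\ge 2$. We fix $\alpha\in(0,1)$ throughout.

\begin{thm}
	\label{thm:main}
	Let $\Omega$ be a relatively compact strictly pseudoconvex domain with smooth boundary in a Stein manifold of dimension $n\ge 2$. Then $J_0$ has a $C^{2,\alpha}$ neighborhood, in the set of partially integrable CR structures on the contact distribution of $\partial\Omega$, each of whose members $J$ is the conformal infinity of an Einstein ACH metric $g_J$ on $\Omega$. Up to diffeomorphisms that induce the identity on $\partial\Omega$, the metric $g_J$ is locally unique.
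\end{thm}

Local uniqueness has the same meaning as in \cite{Biquard,Matsumoto}; it is spelled out in Theorem \ref{thm:RB}.

As in \cite{Matsumoto}, we begin with an observation of Koiso \cite{Koiso}: nondegeneracy follows if the space $\Harm(T^{1,0})$ of $L^2$ harmonic $(0,1)$-forms with values in the holomorphic tangent bundle is zero. From this point, Matsumoto passes to the $L^2$ cohomology of a collar of $\partial\Omega$ by a long exact sequence and the Oka--Cartan theorem. The collar has a pseudoconcave inner boundary, and he proves a $\dbar$-Neumann estimate there by H\"ormander's technique for condition $Z(q)$. That estimate suffices for $n\ge 4$. For $n=3$ it is combined with weighted cohomology and an improved decay of the elements of the kernel.

We replace all of these steps by the following argument. For a $(0,1)$-form $a$ with values in a Hermitian holomorphic vector bundle $E$, Nakano's formula reads
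\begin{equation*}
	\Lap a=(\nabla')^*\nabla'a+K_Ea,
\end{equation*}
where $K_E$ is a curvature term. For $E=T^{1,0}$, the least eigenvalue of $K_E$ tends to $n-1$ at $\partial\Omega$, so $K_E$ is positive outside a compact set. Now take a smooth strictly plurisubharmonic function $\psi$ on $Y$ and multiply the fiber metric of $E$ by $e^{t\psi}$, keeping the metric of the base. This adds to $K_E$ a positive term proportional to $t$. For large $t$ the sum is positive everywhere, and then there are no nonzero $L^2$ harmonic forms for the new fiber metric. But $\psi$ is bounded on $\Omega$, so the old and new $L^2$ norms are equivalent, and the absence of harmonic forms is unaffected by such a change.

The ingredients are classical. The formula is due to Nakano \cite{Nakano}, and the positivity of its curvature term for the complex hyperbolic metric is the computation behind the rigidity theorem of Calabi and Vesentini \cite{CV}. Gaining positivity from a plurisubharmonic weight is the method of Andreotti--Vesentini \cite{AV} and H\"ormander \cite{Hormander}, and the latter already uses a bounded weight to obtain unweighted results on bounded domains. Nakano's formula is also applied on all of $\Omega$ in the appendix of \cite{Matsumoto}, there to scalar-valued forms and with an unbounded weight. Our contribution is to notice that a bounded weight on $T^{1,0}$ disposes of the unknown interior curvature of the Cheng--Yau metric.

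Section 1 states the two results that we quote: the existence and boundary behavior of the Cheng--Yau metric, and the conditional theorem of Roth and Biquard. Both predate \cite{Matsumoto} and are quoted there as well. In Section 2 we derive the formulas of Nakano and Koiso, and in Section 3 we prove the vanishing. Apart from the quoted curvature asymptotics, the proof of nondegeneracy needs only cutoff functions, orthogonal complements, and interior elliptic regularity.

\section{Deformation theory of ACH Einstein metrics}

\subsection{ACH metrics}

Let $M$ be a closed manifold of dimension $2n-1$ with a contact distribution $H=\ker\theta$. A complex structure $J$ on the bundle $H$ is a \emph{partially integrable CR structure} if the Levi form $L_\theta=d\theta(\cdot,J\cdot)|_H$ is symmetric. We only consider those for which $L_\theta$ is positive definite. These data define the metric
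\begin{equation*}
	g_{\theta,J}=\frac{1}{2}\left(4\frac{dx^2}{x^2}+\frac{\theta^2}{x^4}+\frac{L_\theta}{x^2}\right)
\end{equation*}
on $M\times(0,\varepsilon)$, with $x$ the coordinate on $(0,\varepsilon)$.

\begin{dfn}
	Let $X$ be the interior of a compact manifold with boundary $M$. A metric $g$ on $X$ is \emph{ACH with conformal infinity $(H,J)$} if, in some collar $M\times[0,\varepsilon)$, the difference $g-g_{\theta,J}$ belongs to $C^{2,\alpha}_\delta:=x^\delta C^{2,\alpha}$ for some $\theta$ and some $\delta>0$.
\end{dfn}

H\"older norms are measured with a fixed smooth metric that has the model form near $M$, for the same $H$. The structure $J$ is allowed to be merely of class $C^{2,\alpha}$.

\subsection{The Cheng--Yau metric}

On a K\"ahler manifold, we extend $g$ complex bilinearly and take components in a local frame $Z_1,\dots,Z_n$ of $T^{1,0}$ with $g(Z_i,\bar Z_j)=\delta_{ij}$. An index letter that occurs twice in a term is summed. With $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$, we put
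\begin{equation*}
	R_{i\bar jk\bar l}=g(R(Z_i,\bar Z_j)Z_k,\bar Z_l).
\end{equation*}
This tensor is symmetric in $i,k$ and in $j,l$, and $\Ric_{i\bar j}=R_{k\bar ki\bar j}$.

\begin{thm}[Cheng--Yau \cite{CY}, Lee--Melrose \cite{LM}]
	\label{thm:CY}
	A domain $\Omega$ as in Theorem \ref{thm:main} has a unique complete K\"ahler metric $g$ with $\Ric(g)=-(n+1)g$. This metric is ACH with conformal infinity $J_0$, and
	\begin{equation}
		\label{eq:asymptotics}
		R_{i\bar jk\bar l}=-(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})+o(1)
	\end{equation}
	uniformly at $\partial\Omega$.
\end{thm}

For domains in manifolds, see also van Coevering \cite[Sections 3.2--3.4]{vC}. In the ACH statement, $x$ is the square root of a defining function of $\Omega$, as in Epstein--Melrose--Mendoza \cite{EMM}.

\subsection{Einstein deformations}

The curvature acts on a real symmetric 2-tensor $\sigma$ by
\begin{equation}
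	\label{eq:Rcirc}
	(\mathring{R}\sigma)(U,V)=\sum_{p=1}^{2n}\sigma(R(e_p,U)V,e_p),
\end{equation}
where $\{e_p\}$ is a real orthonormal frame; thus $\mathring{R}g=\Ric$. At an Einstein metric, $P=\nabla^*\nabla-2\mathring{R}$ is twice the linearization of the Einstein equation in the Bianchi gauge. The metric is \emph{nondegenerate} if $\sigma=0$ is the only $L^2$ solution of $P\sigma=0$. Since $P$ is elliptic, it is enough to consider smooth solutions.

\begin{thm}[{Biquard \cite[Th\'eor\`eme I.4.8 and Proposition I.4.6]{Biquard}; see also Roth \cite{Roth}}]
	\label{thm:RB}
	Suppose that $X$ has real dimension $2n\ge 4$ and carries a nondegenerate Einstein ACH metric with conformal infinity $(H,J_0)$. Then every partially integrable CR structure $J$ on $H$ that is sufficiently $C^{2,\alpha}$-close to $J_0$ is the conformal infinity of an Einstein ACH metric $g_J$. Moreover, if $\delta>0$ and $\hat g$ is an Einstein ACH metric with $\hat g-g_J$ sufficiently small in $C^{2,\alpha}_\delta$, then $\Phi^*\hat g=g_J$ for a diffeomorphism $\Phi$ of $X$ that extends continuously to the boundary as the identity.
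\end{thm}

Our task is therefore to verify the hypothesis of this theorem for the Cheng--Yau metric.

\section{Infinitesimal Einstein deformations and harmonic forms}

In this section $(X,g)$ is a complete K\"ahler manifold of complex dimension $n$, and $E$ is a Hermitian holomorphic vector bundle over $X$. We write $\langle\cdot,\cdot\rangle$ for pointwise inner products and $(\cdot,\cdot)$ for $L^2$ inner products. All adjoints of differential operators are formal adjoints.

\subsection{Bochner formulas}

Let $\nabla$ be the Chern connection of $E$ coupled with the Levi-Civita connection, and $\nabla'$ its $(1,0)$-part. Let $S$ be the curvature of $E$. The endomorphisms $S_{k\bar l}=S(Z_k,\bar Z_l)$ satisfy $S_{k\bar l}^*=S_{l\bar k}$. An $E$-valued $(0,1)$-form $a$ has components $a_{\bar i}=a(\bar Z_i)\in E$ and norm $\abs{a}^2=\sum_i\abs{a_{\bar i}}^2$, and
\begin{equation}
	\label{eq:K}
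	(K_Ea)_{\bar i}:=S_{k\bar i}a_{\bar k}-S_{k\bar k}a_{\bar i}
\end{equation}
defines a pointwise self-adjoint endomorphism $K_E$ of such forms.

\begin{lem}
	The Laplacian $\Lap=\dbar^*\dbar+\dbar\dbar^*$ on $E$-valued $(0,1)$-forms satisfies
	\begin{align}
		\label{eq:Nakano}
		\Lap a&=(\nabla')^*\nabla'a+K_Ea,\\
		\label{eq:Weitzenbock}
		2(\Lap a)_{\bar i}&=(\nabla^*\nabla a)_{\bar i}+2S_{k\bar i}a_{\bar k}
		+\Ric_{k\bar i}a_{\bar k}-S_{k\bar k}a_{\bar i}.
	\end{align}
\end{lem}

\begin{proof}
	We have $(\dbar^*\dbar a)_{\bar i}=-\nabla_k(\nabla_{\bar k}a_{\bar i}-\nabla_{\bar i}a_{\bar k})$ and $(\dbar\dbar^*a)_{\bar i}=-\nabla_{\bar i}\nabla_ka_{\bar k}$. Two applications of the Ricci identity $[\nabla_k,\nabla_{\bar l}]a_{\bar i}=R_{k\bar lm\bar i}a_{\bar m}+S_{k\bar l}a_{\bar i}$ give
	\begin{align*}
		(\Lap a)_{\bar i}
		&=-\nabla_k\nabla_{\bar k}a_{\bar i}+S_{k\bar i}a_{\bar k}+\Ric_{k\bar i}a_{\bar k}\\
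		&=-\nabla_{\bar k}\nabla_ka_{\bar i}+S_{k\bar i}a_{\bar k}-S_{k\bar k}a_{\bar i}.
	\end{align*}
	The second line is \eqref{eq:Nakano}. The sum of the two lines is \eqref{eq:Weitzenbock}, because $\nabla^*\nabla=-\nabla_k\nabla_{\bar k}-\nabla_{\bar k}\nabla_k$.
\end{proof}

To integrate these formulas we use the following form of Gaffney's cutoff argument \cite{Gaffney}.

\begin{lem}
	\label{lem:cutoff}
	Let $D$ be either $\nabla'$ or the operator $a\mapsto(\dbar a,\dbar^*a)$; in the second case $D^*D=\Lap$. If a smooth $E$-valued $(0,1)$-form $a\in L^2$ satisfies $\re\langle D^*Da,a\rangle\le 0$ at every point, then $Da=0$.
\end{lem}

\begin{proof}
	For a real function $\chi\in C_c^\infty(X)$, the commutator $[D,\chi]$ is a bundle map of norm at most $C\abs{d\chi}$, where $C$ depends only on $n$. From $D(\chi a)=\chi Da+[D,\chi]a$ and $D(\chi^2a)=\chi^2Da+2\chi[D,\chi]a$ we obtain
	\begin{equation*}
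		\norm{D(\chi a)}^2=\re(D^*Da,\chi^2a)+\norm{[D,\chi]a}^2\le C^2\sup\abs{d\chi}^2\,\norm{a}^2.
	\end{equation*}
	As $g$ is complete, $\chi$ can be taken equal to $1$ on any given ball with $\sup\abs{d\chi}$ arbitrarily small. Hence $Da$ vanishes on every ball.
\end{proof}

\subsection{Reduction to harmonic forms}

Let $\Harm(E)$ be the space of $E$-valued $(0,1)$-forms $a\in L^2$ such that $\dbar a=0$ and $\dbar^*a=0$ as distributions. Its elements solve $\Lap a=0$ and are therefore smooth.

\begin{prop}[{cf.\ Koiso \cite[Section 7]{Koiso}}]
	\label{prop:Koiso}
	If $\Ric(g)=\lambda g$ with $\lambda<0$ and $\Harm(T^{1,0})=0$, then $g$ is nondegenerate.
\end{prop}

\begin{proof}
	Let $\sigma\in L^2$ solve $P\sigma=0$. With $\{\zeta^j\}$ the coframe dual to $\{Z_j\}$, the formulas
	\begin{equation*}
		a_{\bar i}=\sigma_{\bar i\bar j}Z_j,\qquad b_{\bar i}=\sigma_{\bar ij}\zeta^j
	\end{equation*}
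	define smooth $L^2$ forms of type $(0,1)$ with values in $T^{1,0}$ and $(T^{1,0})^*$, respectively. The bundle maps $\sigma\mapsto a$ and $\sigma\mapsto b$ are parallel, so they commute with $\nabla^*\nabla$. The curvatures of the two bundles are given by $S_{k\bar i}Z_l=R_{k\bar il\bar j}Z_j$ and $S_{k\bar i}\zeta^l=-R_{k\bar ij\bar l}\zeta^j$. In particular, $S_{k\bar k}$ is $\lambda$ on the first bundle and $-\lambda$ on the second. Comparing with \eqref{eq:Rcirc}, we also find
	\begin{align*}
		S_{k\bar i}a_{\bar k}&=R_{k\bar il\bar j}\sigma_{\bar k\bar l}Z_j=-(\mathring{R}\sigma)_{\bar i\bar j}Z_j,\\
		S_{k\bar i}b_{\bar k}&=-R_{k\bar ij\bar l}\sigma_{\bar kl}\zeta^j=-(\mathring{R}\sigma)_{\bar ij}\zeta^j.
	\end{align*}
	Thus \eqref{eq:Weitzenbock} becomes
	\begin{equation*}
		2(\Lap a)_{\bar i}=(P\sigma)_{\bar i\bar j}Z_j=0,\qquad
		2(\Lap b)_{\bar i}=(P\sigma)_{\bar ij}\zeta^j+2\lambda b_{\bar i}=2\lambda b_{\bar i}.
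	\end{equation*}
	Since $\lambda<0$, Lemma \ref{lem:cutoff} shows that $\dbar$ and $\dbar^*$ annihilate both $a$ and $b$. Then $a\in\Harm(T^{1,0})=0$ and $\lambda b=\Lap b=0$. As $\sigma$ is real, it follows that $\sigma=0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{A vanishing theorem}

The next lemma is the familiar invariance of reduced $L^2$ cohomology under equivalent norms.

\begin{lem}
	\label{lem:invariance}
	The condition $\Harm(E)=0$ is unchanged when the fiber metric of $E$ is multiplied by $e^f$, where $f$ is a bounded smooth real function.
\end{lem}

\begin{proof}
	In the Hilbert space of $E$-valued $L^2$ forms of type $(0,1)$, let $\mathcal{Z}$ be the closed subspace of forms with $\dbar a=0$ as distributions, and let $\mathcal{B}\subset\mathcal{Z}$ be the closure of $\dbar C_c^\infty(X,E)$. The equation $\dbar^*a=0$ means exactly that $a\perp\mathcal{B}$. So $\Harm(E)$ is the orthogonal complement of $\mathcal{B}$ in $\mathcal{Z}$, and it is zero if and only if $\mathcal{B}=\mathcal{Z}$. The factor $e^f$ replaces the $L^2$ norm by an equivalent one and does not affect $\dbar$. Hence it changes neither $\mathcal{B}$ nor $\mathcal{Z}$.
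\end{proof}

\begin{prop}
	\label{prop:vanishing}
	Let $X$ be a complete K\"ahler manifold of dimension $n\ge 2$ that carries a bounded smooth strictly plurisubharmonic function $\psi$. If $E$ is a Hermitian holomorphic vector bundle with $K_E\ge 0$ outside a compact set $A\subset X$, then $\Harm(E)=0$.
\end{prop}

\begin{proof}
	For $t>0$, let $E_t$ be the bundle $E$ with its fiber metric multiplied by $e^{t\psi}$. Its curvature is $S_{k\bar l}-t\psi_{k\bar l}\,\mathrm{id}_E$, where $\psi_{k\bar l}=\partial\dbar\psi(Z_k,\bar Z_l)$. At a given point, choose the unitary frame so that $(\psi_{k\bar l})$ is diagonal, with entries $\mu_1,\dots,\mu_n>0$. By \eqref{eq:K}, for each fixed $i$,
	\begin{equation}
		\label{eq:gain}
		(K_{E_t}a)_{\bar i}=(K_Ea)_{\bar i}+t\Bigl(\sum_{k\ne i}\mu_k\Bigr)a_{\bar i}.
	\end{equation}
	Therefore $K_{E_t}\ge K_E+t(n-1)\mu$, where $\mu=\min_k\mu_k$ is a positive continuous function on $X$. (Such a pointwise inequality has the same meaning for both fiber metrics.) Outside $A$, the right-hand side is positive definite for every $t>0$. On $A$ it is positive definite for large $t$, by compactness. Fix such a $t$.

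	Let $a\in\Harm(E_t)$. Formula \eqref{eq:Nakano} for the bundle $E_t$ gives
	\begin{equation*}
		(\nabla')^*\nabla'a=-K_{E_t}a.
	\end{equation*}
	Lemma \ref{lem:cutoff}, also applied to $E_t$, yields $\nabla'a=0$. Hence $K_{E_t}a=0$, and so $a=0$. We have shown that $\Harm(E_t)=0$, and Lemma \ref{lem:invariance} gives $\Harm(E)=0$.
\end{proof}

\subsection{Application to the Cheng--Yau metric}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Equip $\Omega$ and $E=T^{1,0}$ with the Cheng--Yau metric $g$. For an $E$-valued $(0,1)$-form $a$, write $a_{\bar i}=a_{\bar i\bar j}Z_j$; the matrix $(a_{\bar i\bar j})$ need not be symmetric. By \eqref{eq:K}, the Einstein equation, and \eqref{eq:asymptotics},
	\begin{equation*}
		(K_Ea)_{\bar i\bar j}=R_{k\bar il\bar j}a_{\bar k\bar l}+(n+1)a_{\bar i\bar j}
		=na_{\bar i\bar j}-a_{\bar j\bar i}+o(1)\abs{a}.
	\end{equation*}
	Transposition preserves the norm, so
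	\begin{equation*}
		\langle K_Ea,a\rangle\ge(n-1-o(1))\abs{a}^2
	\end{equation*}
	uniformly at $\partial\Omega$. Since $n\ge 2$, this shows that $K_E$ is positive outside a compact subset of $\Omega$.

	The ambient Stein manifold has a smooth strictly plurisubharmonic function, and its restriction to the relatively compact domain $\Omega$ is bounded. Proposition \ref{prop:vanishing} now gives $\Harm(T^{1,0})=0$, so $g$ is nondegenerate by Proposition \ref{prop:Koiso}. By Theorem \ref{thm:CY}, $g$ is an Einstein ACH metric with conformal infinity $J_0$. Theorem \ref{thm:RB} therefore provides the metrics $g_J$ and their local uniqueness.
\end{proof}

\end{document}
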